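# Twist classes and algebra types in families of finite-dimensional Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Gelaki proved a finiteness theorem for twist equivalence among the Hopf algebras $A(G,V,u,B)^*$, assuming $(S^2V)^G=0$. We classify all these Hopf algebras up to twist, without that hypothesis. We also answer their question whether Hopf algebras of a given dimension have only finitely many algebra types. There are continuum many in dimension 512, even up to derived equivalence.

## 1. Introduction

The ground field is $\mathbb C$. Hopf algebras and modules are finite-dimensional, and equivalences are $\mathbb C$-linear. Two Hopf algebras are *twist equivalent* if one is isomorphic to a Drinfeld twist of the other. Equivalently, their duals are cocycle deformations of each other. By Schauenburg's theorem [EG, Thm. 6.1], this holds exactly when their module categories are tensor equivalent.

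A *datum* $(G,V,u,B)$ consists of a finite group $G$, a representation $V\neq0$, a central involution $u\in G$ acting on $V$ by $-1$, and $B\in S^2V$. It defines a triangular Hopf algebra $A(G,V,u,B)$, recalled in §2. Put $K(G,V,u,B)=A(G,V,u,B)^*$.

### Known results

After Kaplansky's tenth conjecture was disproved, Masuoka [M] suggested that each dimension might contain finitely many Hopf algebras up to cocycle deformation. Etingof and Gelaki refuted this with the following theorem.

> **[EG, Thm. 3.1].** If $(S^2V)^G=0$, then $K(G,V,u,B)$ is twist equivalent to only finitely many $K(G,V,u,B')$, up to isomorphism.

Thus Graña's three families of 32-dimensional pointed Hopf algebras [Gr1] contain infinitely many twist classes.

For fixed $(G,V,u)$, however, there are only finitely many underlying algebras [EG, Cor. 5.4]. The introduction of [EG] asks whether there are finitely many algebra types of Hopf algebras in each dimension, and says that a counterexample would be interesting.

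Two later results are closely related.

* Angiono and García Iglesias [AG] proved that every pointed Hopf algebra with abelian group is a cocycle deformation of its associated graded Hopf algebra. This changes the multiplication, so it determines neither twist classes nor algebra types.
* Bontea and Nikshych [BN] described the Brauer–Picard group of $\operatorname{Rep}(\Lambda V\rtimes\mathbb Z_2)$ using a symplectic group and its Lagrangian Grassmannian. This is the case $G=\mathbb Z_2$, where $K$ does not depend on $B$.

To my knowledge, the twist classes have not previously been determined, and the question on algebra types has remained open.

### New results

Give $W=V^*\oplus V$ the symplectic form $\omega(x+v,x'+v')=x(v')-x'(v)$. View $B$ both as a symmetric form on $V^*$ and as a map $V^*\to V$. Its graph $L_B=\{x+Bx\}$ is Lagrangian.

**Theorem A.** For any two data, $K(G,V,u,B)$ and $K(G',V',u',B')$ are twist equivalent if and only if there are an isomorphism $\phi:G\to G'$ with $\phi(u)=u'$ and a $\phi$-equivariant symplectic isomorphism $T:W\to W'$ such that:

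1. $T(L_B)=L_{B'}$;
2. $\dim V-\dim(TV\cap V')$ is even, or $\langle u\rangle$ is a direct factor of $G$.

**Corollary B.**

1. Suppose $(S^2V)^G=0$, and let $V$ have $k$ distinct irreducible constituents. Then $K(G,V,u,B)$ is twist equivalent to at most $2^k$ isomorphism classes of $K(G',V',u',B')$ with $(S^2V')^{G'}=0$.
2. Two members of Graña's three families are twist equivalent if and only if they are isomorphic.
3. Without its hypothesis, the conclusion of [EG, Thm. 3.1] fails in dimension 128.

For the second theorem, write $\{a,b\}=ab+ba$ and $[a,b]=ab-ba$. Let $\Gamma\cong\mathbb Z_4\times\mathbb Z_2$ be the abelian group generated by $g_1,g_2$ with $g_1^2=g_2^2=:c$ and $c^2=1$. Put $h=g_1g_2$. Let $H_\lambda$ be generated by $\Gamma$ and $x_1,x_2,z_1,z_2$, with relations

$$g_jx_k=-x_kg_j,\qquad g_jz_k=(-1)^{\delta_{jk}}z_kg_j,\tag{H1}$$

$$x_1^2=x_2^2=\tfrac12(1-c),\qquad \{x_1,x_2\}=\lambda(1-h),\tag{H2}$$

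$$z_1^2=z_2^2=\{z_1,z_2\}=0,\qquad [z_1,x_2]=[z_2,x_1]=0,\tag{H3}$$

$$[z_1,x_1]^2=[z_2,x_2]^2=0.\tag{H4}$$

Declare $\Gamma$ grouplike, and set $\Delta x_j=x_j\otimes1+g_j\otimes x_j$ and $\Delta z_j=z_j\otimes1+h\otimes z_j$.

**Theorem C.** Let $\lambda,\mu\in\mathbb C\setminus\{0,\pm1\}$. Then $H_\lambda$ is a pointed Hopf algebra of dimension $512$, and the following are equivalent:

1. $H_\lambda\cong H_\mu$ as algebras;
2. $H_\lambda$ and $H_\mu$ are Morita equivalent as algebras;
3. $1-\mu^2=(1-\lambda^2)^{\pm1}$.

This answers the question of [EG] negatively. Twisting preserves the algebra, so it also strengthens their counterexample to Masuoka's suggestion: our module categories differ already as abelian categories.

**Corollary D.** Let $\lambda$ range over $\mathbb C\setminus\{0,\pm1\}$.

1. The algebras $H_\lambda$ fall into continuum many derived equivalence classes.
2. Every dimension divisible by $512$ has continuum many algebra types of Hopf algebras.
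3. In dimension $2^{18}$ there are continuum many self-dual Hopf algebras, no two isomorphic as algebras or as coalgebras.
4. If $\lambda$ is transcendental, the underlying algebra of $H_\lambda$ is not defined over $\overline{\mathbb Q}$.

The Hopf algebras $H_\lambda$ fall under the general classification of [AG]. What is new is the determination of their algebra types. I do not claim that 512 is minimal. Sections 6 and 7 can be read independently of §§2–5.

## 2. A presentation of $K(G,V,u,B)$

Start with $\Lambda V\rtimes\mathbb CG$, where $G$ is grouplike and $\Delta v=v\otimes1+u\otimes v$. Choose a basis $v_i$ of $V$ and put
$$J_B=\exp\Big(\sum B^{ij}v_iu\otimes v_j\Big).$$
The twist by $J_B$ is $A=A(G,V,u,B)$. Other conventions rescale $B$ by a nonzero constant, which affects none of our statements. With $Q_g=B-gB$, the coproduct of $A$ is
$$\Delta v=v\otimes1+u\otimes v,\qquad \Delta g=J_{Q_g}(g\otimes g).\tag{2.1}$$

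For $g\in G$ and $x\in V^*$, define elements of $K=A^*$ by
$$\delta_g(\alpha h)=\delta_{g,h}\,\alpha_0,\qquad x(\alpha h)=x(\alpha_1).$$
Here $h\in G$, and $\alpha_j$ is the degree $j$ part of $\alpha\in\Lambda V$. The $\delta_g$ span the Hopf algebra of functions on $G$. Evaluation on the elements $\alpha h$ gives
$$x\delta_g=\delta_{gu}x,\qquad x^2=\sum_gQ_g(x,x)\delta_g,\qquad \Delta x=x\otimes1+\sum_g\delta_g\otimes g^{-1}x.\tag{2.2}$$

These elements generate $K$, since their classes generate $\operatorname{gr}K=K(G,V,u,0)$. The relations bound the dimension by $|G|2^{\dim V}$, so they give a presentation. Thus a $K$-module is a $G$-graded space $M$ with operators $x:M_g\to M_{gu}$, linear in $x$, such that $x^2=Q_g(x,x)$ on $M_g$. From (2.2), the square of the antipode fixes each $\delta_g$ and sends $x$ to $-x$.

This presentation depends only on the triple $(W,V,L)$, where $L=L_B$. Indeed, identify $V^*$ with $L$ by $x\mapsto\ell=x+Bx$. The action of $G$ on $V^*$ becomes the action $g\cdot\ell$ obtained from $L\cong W/V$, and
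$$Q_g(x,x)=\omega\big(g(g^{-1}\cdot\ell),\ell\big).$$

We may therefore write $K=K(W,V,L)$, and compute it using **any** invariant Lagrangian complement $U$ of $V$. The corresponding quadratic form $B$ is $\ell\mapsto\omega(\ell_U,\ell_V)$, where $\ell_U,\ell_V$ are the components of $\ell$. Invariant Lagrangian complements exist by averaging in the affine space of Lagrangian complements.

## 3. Theorem A: the conditions are necessary

As in [BN], we find the symplectic space in the Drinfeld center.

### 3.1. A quotient of the double

The center of $\operatorname{Rep}K$ is $\operatorname{Rep}D$, where $D$ is the Drinfeld double. It contains $K$ and $A^{\rm cop}$ as Hopf subalgebras, multiplication $K\otimes A\to D$ is bijective, and
$$\langle k_{(1)},a_{(2)}\rangle\,a_{(1)}k_{(2)}=\langle k_{(2)},a_{(1)}\rangle\,k_{(1)}a_{(2)}.$$
Its $R$-matrix is the canonical element of $K\otimes A$. By (2.1) and (2.2), for $g,h\in G$ we have $h\delta_gh^{-1}=\delta_{hgh^{-1}}$ and $v\delta_g=\delta_{gu}v$, together with
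$$xv-vx=x(v)u-\sum_gx(gv)\delta_g,\tag{3.1}$$
$$h\,(h^{-1}x)\,h^{-1}=x-(Q_hx)u+\sum_g\delta_g\,Q_h(g^{-1}x).\tag{3.2}$$
In (3.2), $h^{-1}x$ and $g^{-1}x$ denote the action on $V^*$, and $Q_hx\in V$.

In particular, $u$ anticommutes with $x$ and $v$. Hence
$$e=\delta_1\frac{1+u}2+\delta_u\frac{1-u}2$$
is a central idempotent. The algebra $E=eD$ has dimension $|G|4^{\dim V}$. Its modules are the $D$-modules supported in degrees $1,u$ on which $u=\delta_1-\delta_u$. They are closed under tensor products, so $E$ is a quotient bialgebra of $D$.

In $E$, put $\bar x=\frac12xu$ and $\xi(x)=\bar x-Bx$. By (2.2) and (3.1), the elements $\bar x$ and $v$ all anticommute. Equation (3.2) becomes
$$h\,\overline{h^{-1}x}\,h^{-1}=\bar x-Q_hx,$$
which says that $\xi$ is $G$-equivariant. Identifying $\xi(x)$ with $x\in W$ and comparing dimensions, we obtain
$$E=\Lambda W\rtimes\mathbb CG,\qquad \operatorname{im}(K\to E)=\Lambda L_B\rtimes\mathbb C\langle u\rangle.\tag{3.3}$$

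Grade $E$ and $E\otimes E$ by degree in $W$, and let dots denote terms of higher degree. The radical of $E$ is its part of positive degree, and
$$\Delta w=w\otimes u+1\otimes w\quad(w\in W),\qquad \Delta g=g\otimes g+\cdots.\tag{3.4}$$

Let $x_i$ be the basis dual to $v_i$, and put $R_0=\delta_1\otimes1+\delta_u\otimes u$. In $E\otimes E$,
$$R=\Big(1+2\sum_i\bar x_iu\otimes v_i\Big)R_0+\cdots.$$
The element $R_0$ is symmetric and has square $1$. It conjugates $w\otimes1$ to $w\otimes u$, and $1\otimes w$ to $u\otimes w$. Therefore
$$R_{21}R=1+2\,\Omega\,(1\otimes u)+\cdots,\qquad \Omega=\sum_i(v_i\otimes\bar x_i-\bar x_i\otimes v_i).\tag{3.5}$$
Since $B$ is symmetric, we may replace $\bar x_i$ by $\xi(x_i)$ here. So $\Omega$ is the bivector corresponding to $\omega$.

Finally, $e$ has an intrinsic description. Since $V\ne0$, the principal block of $K$ is $(\delta_1+\delta_u)K$. Its simple modules are the lines $\mathbf1$ and $\mathbf u$, of degrees $1$ and $u$. A simple $E$-module is killed by $W$, so it restricts to a semisimple module in this block. Conversely, if a $D$-module restricts to a semisimple module in this block, then $V^*$ acts by zero and (3.1) gives $e=1$. Thus:

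$(*)$ *A simple $D$-module is an $E$-module if and only if its restriction to $K$ is semisimple and lies in the principal block.*

### 3.2. Construction of $\phi$ and $T$

Let $f:K\to K'$ be an algebra isomorphism and $J\in K'\otimes K'$ a normalized twist realizing a twist equivalence. The induced braided equivalence of centers is the identity on underlying vector spaces. It therefore comes from an algebra isomorphism $F:D\to D'$ extending $f$, with
$$\Delta'F(a)=J\,(F\otimes F)(\Delta a)\,J^{-1},\qquad R'=J_{21}\,(F\otimes F)(R)\,J^{-1}.\tag{3.6}$$
By $(*)$, $F$ induces an isomorphism $E\to E'$.

The degree zero part of $J$ in $E'\otimes E'$ has the form $1+(t-1)\delta_{u'}\otimes\delta_{u'}$, with $t\ne0$. A gauge transformation by $1+(s-1)\delta_{u'}$ multiplies $t$ by $s^{\pm2}$. So we may assume $J=1+\cdots$.

By (3.6), $\operatorname{gr}F$ then respects the leading terms of the coproducts (3.4). In degree zero it gives a group isomorphism $\phi:G\to G'$, and $\phi(u)=u'$ by (3.3).

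For the leading coproduct, $W$ is exactly the space of degree one solutions of $\Delta w=w\otimes u+1\otimes w$. Hence $\operatorname{gr}F$ restricts to a $\phi$-equivariant isomorphism $T:W\to W'$. By (3.3), $T(L_B)=L_{B'}$. By (3.5) and (3.6), $(T\otimes T)\Omega=\Omega'$, so $T$ is symplectic.

### 3.3. The parity condition

We use the categorical Radford theorem [ENO, Thms. 3.3 and 6.1]. A finite tensor category has a canonical monoidal isomorphism
$$M^{****}\cong\mathbf D\otimes M\otimes\mathbf D^{-1},$$
where $\mathbf D$ is the socle of the projective cover of $\mathbf1$. Being canonical, it is preserved by tensor equivalences. For modules over a Hopf algebra, it is the action of the distinguished grouplike element, or its inverse according to convention [Y, Prop. 4.23].

The element $(\sum_gg)v_1\cdots v_{\dim V}$ is a left integral of $A$. So the distinguished grouplike element of $K$ is $(\det V)^{\pm1}$, with a sign depending only on conventions.

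Let $M^{(k)}$ denote the $k$-fold double dual of $M$, for $k\geq 0$. Following the formalism of [Sh], consider triples $(k,N,\theta)$. Here $N$ is a simple object of the principal block, and
$$\theta:M\otimes N\to N\otimes M^{(k)}$$
is a natural isomorphism compatible with tensor products in $M$. Isomorphism classes of triples form a monoid $\mathcal P$ under composition. It is an invariant of the tensor category.

In $\operatorname{Rep}K$, the map $\theta$ is the action of a grouplike element of $K$, that is, of a character $\chi\in\widehat G$. For $N=\mathbf u^j$, this action is $K$-linear exactly when $\chi(u)=(-1)^{j+k}$. Hence
$$\mathcal P\cong\mathbb Z_{\geq0}\times\widehat G.$$
The elements $(0,\chi)$ are the one-dimensional $E$-modules. The Radford isomorphism is the element $(2,(\det V)^{\pm1})$.

Our equivalence induces an isomorphism $\Psi:\mathcal P'\to\mathcal P$ preserving $k$ and $j$. By the definition of $\phi$, we have $\Psi(0,\chi)=(0,\chi\circ\phi)$. Also $\Psi(1,1)=(1,\epsilon)$ for some character with $\epsilon(u)=1$. Since $\Psi$ preserves the Radford element,
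$$\det V/\phi^*\det V'=\epsilon^{\pm2}.$$

Identify $(G,W)$ with $(G',W')$. The modules $V/(V\cap V')$ and $V'/(V\cap V')$ are dual. Let $d$ be their dimension, and let $\eta$ be the determinant of the first. Then $\eta^2=\epsilon^{\pm2}$ and $\eta(u)=(-1)^d$.

If $d$ is odd, $\eta\epsilon^{\mp1}$ is a homomorphism $G\to\{\pm1\}$ that is nontrivial on $u$. Then $\langle u\rangle$ is a direct factor. This proves necessity. ∎

## 4. Theorem A: the conditions are sufficient

The construction is a partial Legendre transform. It is suggested by the Legendre transform for matrix factorizations of Kapustin and Rozansky [KR], but uses no result from that paper.

Using $(\phi,T)$, write $K=K(W,V,L)$ and $K'=K(W,V',L)$.

### 4.1. Linear algebra

Put $V_0=V\cap V'$, and choose invariant decompositions $V=V_0\oplus V_1$ and $V'=V_0\oplus Y$. The form $\omega$ pairs $Y$ and $V_1$ perfectly. Choose an invariant Lagrangian complement $X$ to $V_0$ in $(V_1\oplus Y)^\perp$.

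Then $U=X\oplus Y$ and $U'=X\oplus V_1$ are invariant Lagrangian complements of $V$ and $V'$. By §2, we may present $K$ using $U$, with $L=\{x+Bx:x\in U\}$. Let $P:U\to Y$ be the projection along $X$.

The $U'$-component of $x+Bx$ is
$$\pi(x)=\big(x-Px,\ B(x,\cdot)|_Y\big)\in X\oplus Y^*.$$
Since $L\cap V'=0$, the map $\pi$ is bijective, so $B|_Y$ is nondegenerate. Again by §2, $K'$ has the presentation (2.2) on the same space $U$, with action and form
$$g*x=\pi^{-1}g\pi(x),\qquad B'(x,x)=B(x,x)-2B(x,Px).$$

For $x\in U$, write $x_g=g^{-1}*x$ and $y_g=g^{-1}x-x_g$. By the definition of $\pi$,
$$y_g\in Y,\qquad B(x_g,g^{-1}y)=B(x,y)\quad(y\in Y).\tag{4.1}$$

### 4.2. The functor when $\dim Y$ is even

The Clifford algebra $C=\operatorname{Cl}(Y,B)$ is $\operatorname{End}(\Sigma)$, where $\Sigma$ is the spinor module. Regard its parity grading as a $G$-grading $\Sigma=\Sigma_1\oplus\Sigma_u$. Let $\gamma\in C$ be the parity operator.

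For a $K$-module $M$, and for $y\in Y$ and $x\in U$, define operators on $M\otimes\Sigma$ by
$$\rho(y)=y\otimes1+1\otimes g^{-1}y,\qquad \psi(x)=x\otimes1+1\otimes y_g\qquad\text{on }M_g\otimes\Sigma.$$

Put $p_g=\delta_g-\delta_{gu}$. On $(M_g\oplus M_{gu})\otimes\Sigma$, the operators $x\otimes1+p_g\otimes y$ satisfy the Clifford relations for the form $Q_g\oplus B|_Y$ on $U\oplus Y$. The operators $\rho(y)$ and $\psi(x)$ correspond to the vectors $(y,g^{-1}y)$ and $(x,y_g)$. Using (4.1) and $y_g=g^{-1}Px-Px_g$, we get
$$\rho(y)^2=B(y,y),\qquad \tfrac12\{\psi(x),\rho(y)\}=B(x,y)-B(x_g,g^{-1}y)=0,\tag{4.2}$$
$$\psi(x)^2=B(x,x)-B(x_g,x_g)-2B(x_g,y_g)=B'(x,x)-B'(x_g,x_g).\tag{4.3}$$

Thus $\rho$ makes $M\otimes\Sigma$ a $C$-module. Define
$$\Phi(M)=\operatorname{Hom}_C(\Sigma,M\otimes\Sigma),\qquad x\cdot f=\psi(x)f\gamma,$$
and grade $\Phi(M)$ by the $G$-degree of maps. By (4.2) and (4.3), it is a $K'$-module. If $f$ has degree $g$, its image lies in $(M_g\oplus M_{gu})\otimes\Sigma$, and
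$$(p_g\otimes\gamma)f=f\gamma.\tag{4.4}$$

**$\Phi$ is an equivalence.** Evaluation $\Phi(M)\otimes\Sigma\to M\otimes\Sigma$ is bijective. It carries the generators $x\otimes\gamma$, $1\otimes y$, $p_g\otimes\gamma$ of $K'\otimes C$ to the operators $\psi(x)$, $\rho(y)$, $p_g\otimes\gamma$.

The latter elements generate $K\otimes C$. To see this, work in the summand cut out by the central idempotent $(p_g\otimes\gamma)^2$. By (4.2), the vectors $(y,g^{-1}y)$ span a nondegenerate subspace of $U\oplus Y$, and the vectors $(x,y_g)$ span its orthogonal complement. So we obtain all $x\otimes1$ and $p_g\otimes y$. Since $\gamma$ is even in $C$, we then obtain $1\otimes\gamma$, and finally $p_g\otimes1$ and $1\otimes y$.

Taking $M=K$ gives a surjective algebra map $\Theta:K'\otimes C\to K\otimes C$, which is bijective by dimension. We have $\Phi(M)\otimes\Sigma\cong\Theta^*(M\otimes\Sigma)$ naturally. Hence $\Phi$ is an equivalence.

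**$\Phi$ is a tensor functor.** Clearly $\Phi(\mathbf1)=\mathbf1$. For $f'\in\Phi(N)$, the map $1_M\otimes f'$ is $C$-linear by (2.2). Define
$$\Phi(M)\otimes\Phi(N)\to\Phi(M\otimes N),\qquad f\otimes f'\mapsto f\diamond f'=(1_M\otimes f')f.$$
This map is natural, associative, unital and degree preserving. It is bijective because the evaluation maps are.

It remains to check compatibility with $x$. Since $(x_g)_h=x_{gh}$, on $M_g\otimes N\otimes\Sigma$ we have
$$\psi_{M\otimes N}(x)=x\otimes1+1\otimes\big(\rho_N(y_g)+\psi_N(x_g)\big).$$
Therefore
$$\psi_{M\otimes N}(x)(1\otimes f')=(1\otimes f')\psi_M(x)+\sum_g\delta_g\otimes(x_g\cdot f')\gamma.$$
Compose on the right with $f\gamma$, where $f$ has degree $k$. Only $g=k$ and $g=ku$ contribute, and $x_{ku}=-x_k$. By (4.4),
$$x\cdot(f\diamond f')=(x\cdot f)\diamond f'+f\diamond(x_k\cdot f').$$
This is the action given by the coproduct of $K'$.

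### 4.3. The odd case

If $\dim Y$ is odd, condition 2 provides a character $\epsilon:G\to\{\pm1\}$ with $\epsilon(u)=-1$. Enlarge both $Y$ and $U$ by a vector $x_0$ on which $G$ acts by $\epsilon$. Set $B(x_0,x_0)=1$ and $B(x_0,U)=0$.

Then §4.2 gives a tensor equivalence $\operatorname{Rep}\widetilde K\to\operatorname{Rep}\widetilde K'$, where $K=\widetilde K/(x_0)$ and $K'=\widetilde K'/(x_0)$. Since $g*x_0=gx_0$, we have $\psi(x_0)=x_0\otimes1$. Thus $x_0$ kills $M$ if and only if it kills $\Phi(M)$. The equivalence therefore restricts to $\operatorname{Rep}K\simeq\operatorname{Rep}K'$. This proves Theorem A. ∎

## 5. Proof of Corollary B

By Theorem A, the algebras $K(G',V',u',B')$ twist equivalent to $K(W,V,L)$ are, up to isomorphism, the $K(W,V'',L)$. Here $V''$ runs over the invariant Lagrangians transversal to $L$ that satisfy the parity condition.

**(1)** The condition $(S^2V)^G=0$ means that:

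* $V$ has no irreducible constituent of orthogonal type;
* constituents of symplectic type occur once;
* no non-self-dual constituent occurs together with its dual.

Suppose $V''$ also satisfies this condition, and write $W_\sigma$ for isotypic components. For a non-self-dual constituent $\sigma$ of $V$, the part of $V''$ in $W_\sigma\oplus W_{\sigma^*}$ must be one of the two summands. For a symplectic constituent, $W_\sigma=\sigma\otimes\mathbb C^2$ with a nondegenerate symmetric form on $\mathbb C^2$, and $V''$ selects one of its two isotropic lines. There are thus at most $2^k$ choices.

**(2)** We use the description in [EG, §4]. In each family, $G$ is abelian, $u$ is a square, and $W$ is a sum of four distinct characters. Moreover, the isomorphism class is unchanged when $B$ is transformed by a monomial $2\times2$ matrix.

Since $u$ is a square, $\langle u\rangle$ is not a direct factor. The parity condition then leaves only $V''=V$ and $V''=V^*$. The second requires $B$ to be invertible. Through the automorphism $g\mapsto g^{-1}$, it gives $K(G,V,u,-B^{-1})$. Now
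$$B^{-1}=\frac1{\det B}\begin{pmatrix}B_{22}&-B_{12}\\-B_{12}&B_{11}\end{pmatrix},$$
so $-B^{-1}$ is a monomial transform of $B$.

**(3)** Let $G=\mathbb Z_2^3$, and let $V$ be the sum of the four characters that are nontrivial on $u$. Choose $B$ with $B_{11}=0$, with $B_{1j}=1$ for $j\ge2$, and with $B_{23},B_{24},B_{34}$ distinct.

The map $v_1\mapsto v_1+tx_1$, fixing the other basis vectors of $W$, is equivariant and symplectic. It sends $L_B$ to $L_{B^t}$, where $B^t$ is obtained by subtracting $t$ from every $B_{ij}$ with $i,j\ge2$. Since $\langle u\rangle$ is a direct factor, all $K(G,V,u,B^t)$ are twist equivalent.

By [EG, Prop. 2.1], the isomorphism class determines $B$ up to adding a $G$-invariant tensor and applying an automorphism of $(G,V)$. Here these operations add a diagonal matrix and apply a monomial transformation. So the point
$$(B_{12}B_{34}:B_{13}B_{24}:B_{14}B_{23})\in\mathbb P^2$$
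is an isomorphism invariant up to permuting coordinates. For $B^t$ it equals $(B_{34}-t:B_{24}-t:B_{23}-t)$, which takes infinitely many values. ∎

## 6. Proof of Theorem C

In this section $i=\sqrt{-1}$. The element $c$ is central. The involution $h$ commutes with the $x_j$ and anticommutes with the $z_j$.

### 6.1. Hopf structure and an upper bound

Impose (H1). The differences of the two sides of the relations in (H2) and (H3) are then skew-primitive. Impose these relations too, and put $y_j=[z_j,x_j]$. For $j\neq k$, direct expansion gives
$$\begin{gathered}\{z_j,y_j\}=\{z_k,y_j\}=\{x_j,y_j\}=0,\\ \{x_k,y_j\}=-2\lambda z_jh,\qquad [y_1,y_2]=-4\lambda z_1z_2h.\end{gathered}\tag{6.1}$$
Also
$$\Delta y_j=y_j\otimes1+2z_jg_j\otimes x_j+hg_j\otimes y_j.$$
The three summands anticommute pairwise, and the middle one has square zero. Hence $\Delta(y_j^2)=y_j^2\otimes1+c\otimes y_j^2$. So $H_\lambda$ is a Hopf algebra. It is pointed because it is generated by grouplike and skew-primitive elements.

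Filter $H_\lambda$ by giving $\Gamma$ weight $0$, the $z_j$ weight $1$, and the $x_j,y_j$ weight $2$. By the defining relations and (6.1), in the associated graded algebra these six generators commute up to sign and have square zero. Therefore
$$\dim H_\lambda\le 2^6|\Gamma|=512.$$

Write $H_\lambda=H_\lambda^+\times H_\lambda^-$, where $c=\pm1$ on $H_\lambda^\pm$. Rescaling $x_1$ shows that the algebra $H_\lambda^+$ is independent of $\lambda\ne0$.

### 6.2. The factor $H_\lambda^-$

Let $\Lambda_\tau$ be generated by commuting elements $g_1,g_2$ with $g_j^2=-1$, and by $a_1,a_2,b_1,b_2$. With $h=g_1g_2$, the remaining relations are
$$g_ja_k=(-1)^{\delta_{jk}}a_kg_j,\qquad g_jb_k=-(-1)^{\delta_{jk}}b_kg_j,\tag{6.2}$$
$$a_j^2=b_j^2=\{a_j,b_k\}=0\quad\text{for all }j,k,\tag{6.3}$$
$$\{b_1,b_2\}=\{a_1,a_2\},\qquad [b_1,b_2]=\tau h\,[a_1,a_2].\tag{6.4}$$

**Proposition 6.1.** Let $\lambda\ne0,\pm1$, and let $s$ be either square root of $1-\lambda^2$. Then
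$$H_\lambda^-\cong M_2(\Lambda_\tau),\qquad \tau=\frac{1-s}{1+s}.$$

*Proof.* Put $\zeta=\lambda+is$, so that $\zeta+\zeta^{-1}=2\lambda$ and $\zeta^4\ne1$. Define
$$r=i\,\frac{1+h}2+\zeta\,\frac{1-h}2,\qquad \bar r=\zeta\,\frac{1+h}2+i\,\frac{1-h}2,\qquad \beta=r\bar r=i\zeta.$$
The elements $r^2-1$ and $\bar r^2-1$ are invertible. If $a$ anticommutes with $h$, then $ar=\bar ra$ and $a\bar r=ra$.

In $H_\lambda^-$ we have $x_j^2=1$ and $\{x_1,x_2\}=r+r^{-1}$. Hence
$$e=(x_1x_2-r^{-1})/(r-r^{-1})$$
is an idempotent commuting with $\Gamma$, and $x_2ex_2=1-e$. The elements $e,\ ex_2,\ x_2e,\ 1-e$ are matrix units, so $H_\lambda^-=M_2(eH_\lambda^-e)$. Writing $g_j$ also for $eg_j$, we have
$$g_j=\begin{pmatrix}g_j&0\\0&-g_j\end{pmatrix},\qquad x_1=\begin{pmatrix}0&r\\r^{-1}&0\end{pmatrix},\qquad x_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

The entries of $z_j$ anticommute with $h$. The relations $[z_1,x_2]=[z_2,x_1]=0$ say exactly that
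$$z_1=\begin{pmatrix}a_1&b_1\\b_1&a_1\end{pmatrix},\qquad z_2=\begin{pmatrix}ra_2&\beta b_2\\b_2&\bar ra_2\end{pmatrix}$$
for some elements $a_j,b_j$. Relation (H1) becomes (6.2). We translate the other relations in turn.

*The relations $z_j^2=0$.* These are equivalent to $a_j^2+b_j^2=\{a_j,b_j\}=0$.

*The relations (H4).* Given $z_j^2=0$ and $x_j^2=1$, we have $y_j^2=\{x_j,z_jx_jz_j\}$. Multiplying matrices gives
$$z_1x_1z_1=(\bar r-\bar r^{-1})\begin{pmatrix}a_1b_1&a_1^2\\-a_1^2&-a_1b_1\end{pmatrix},\qquad z_2x_2z_2=(1-\bar r^2)\begin{pmatrix}ra_2b_2&r^2a_2^2\\-a_2^2&-ra_2b_2\end{pmatrix}.$$
Consequently
$$y_1^2=-(r-r^{-1})(\bar r-\bar r^{-1})\,a_1^2\,I,\qquad y_2^2=(r^2-1)(1-\bar r^2)\,a_2^2\,I.$$
So (H4) is equivalent to $a_1^2=a_2^2=0$.

*The relation $\{z_1,z_2\}=0$.* Its off-diagonal entries are
$$r\big(\bar r\{a_1,b_2\}+\{a_2,b_1\}\big),\qquad \{a_1,b_2\}+\bar r\{a_2,b_1\}.$$
They vanish exactly when $\{a_1,b_2\}=\{a_2,b_1\}=0$. This completes (6.3). The diagonal entries are
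$$\bar ra_1a_2+ra_2a_1+b_1b_2+\beta b_2b_1,\qquad ra_1a_2+\bar ra_2a_1+\beta b_1b_2+b_2b_1.$$
Take their sum and difference, using $r+\bar r=\zeta+i$ and $r-\bar r=(i-\zeta)h$. They vanish exactly when
$$\{b_1,b_2\}=\kappa\{a_1,a_2\},\qquad [b_1,b_2]=\kappa^{-1}h[a_1,a_2],\qquad \kappa=i\,\frac{\zeta+i}{\zeta-i}.$$
Taking $\kappa a_1$ as the new $a_1$ gives (6.4), with $\tau=\kappa^{-2}=(1-s)/(1+s)$.

We obtain a homomorphism $M_2(\Lambda_\tau)\to H_\lambda^-$. Every step was an equivalence of relations, so the displayed matrices define a homomorphism in the other direction. The two are mutually inverse on generators. ∎

### 6.3. The dimension

Grade $H_\lambda$ by the degrees in $z_1$ and $z_2$. Its degree zero part is obtained from a rank $4$ Clifford algebra over $\mathbb C\langle c,h\rangle$ by adjoining $g_1$. It therefore has the basis $x_1^mx_2^ng$, with $m,n\in\{0,1\}$ and $g\in\Gamma$. Moreover $z_j\ne0$, by Proposition 6.1 and because (6.3) and (6.4) are quadratic.

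Thus $x_1,x_2,z_1,z_2$ are linearly independent modulo the coradical $\mathbb C\Gamma$. For the coradical filtration, $\operatorname{gr}H_\lambda$ therefore contains $\mathfrak B\#\mathbb C\Gamma$, where $\mathfrak B$ is the Nichols algebra of their span [AS].

The braiding is diagonal, and all self-braidings equal $-1$. The double braiding is $-1$ on the pairs $(x_j,z_j)$ and $1$ on the other pairs. This is Cartan type $A_2\times A_2$ at $q=-1$. Each component has a Nichols algebra of dimension $8$ [AD], and dimensions multiply over components [Gr2]. Hence $\dim H_\lambda\ge64\cdot8$, and so $\dim H_\lambda=512$.

### 6.4. Recovering the parameter

**Proposition 6.2.** Let $\tau=(1-s)/(1+s)$ with $s\ne0,\pm1$. The isomorphism class of $\Lambda_\tau$ determines the set $\{s^2,s^{-2}\}$.

*Proof.* Grade $\Lambda=\Lambda_\tau$ by giving $a_j,b_j$ degree one, and write $\Lambda^n$ for the degree $n$ part. The algebra is finite-dimensional and $\Lambda^0=\mathbb C^4$. So the grading splits the radical filtration, and any isomorphism between two such algebras induces a graded one.

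Call the four primitive idempotents of $\Lambda^0$ vertices. By (6.2), $a_1,b_2$ change only the eigenvalue of $g_1$, and $b_1,a_2$ change only that of $g_2$. The quiver is thus a square, with two arrows in each direction along each side.

Choose opposite vertices $v,v'$, and let $w_1,w_2$ be the other two. A functional $\xi\in(v'\Lambda^2v)^*$ defines a bilinear form $(a,b)\mapsto\xi(ab)$ on
$$v'\Lambda^1w_j\times w_j\Lambda^1v.$$
Both spaces have dimension two, so the determinant $d_j(\xi)$ is a quadratic form in $\xi$. The forms $d_1,d_2$ are intrinsic to $(\Lambda,v,v')$, up to interchange and separate nonzero scalar factors.

Let $\eta=\pm1$ be the value of $h$ at $v'$, and put $\nu=\eta\tau$. The space $v'\Lambda^2v$ is spanned by eight paths, subject to $\{a_1,b_1\}=\{a_2,b_2\}=0$ and (6.4). Its dual therefore has coordinates $p,q,m,n$, with
$$\xi(a_1b_1)=-\xi(b_1a_1)=p,\qquad \xi(b_2a_2)=-\xi(a_2b_2)=q,$$
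$$\xi(a_1a_2)=m+n,\quad \xi(a_2a_1)=m-n,\quad \xi(b_1b_2)=m+\nu n,\quad \xi(b_2b_1)=m-\nu n.$$
In the bases $(a_1,b_2)$ and $(b_1,a_2)$,
$$d_1=pq-(m+n)(m-\nu n),\qquad d_2=pq-(m-n)(m+\nu n).$$
Up to a nonzero constant, the discriminant of $Xd_1+Yd_2$ is
$$(X+Y)^2\big((X+Y)^2-4tXY\big),\qquad t=\Big(\frac{1-\nu}{1+\nu}\Big)^2=s^{2\eta}.\tag{6.5}$$

This quartic is intrinsic up to a scalar, interchange of $X$ and $Y$, and separate rescalings of $X$ and $Y$. It is symmetric in $X$ and $Y$. Since $t\ne0,1$, its only repeated linear factor is $X+Y$. A rescaling relating two quartics of the form (6.5) must therefore scale $X$ and $Y$ equally.

So $t$ is an invariant of $(\Lambda,v,v')$. As $(v,v')$ varies, it takes exactly the values $s^2$ and $s^{-2}$. ∎

### 6.5. End of the proof

The implication (1)⇒(2) is clear.

Assume (2). Since $H_\lambda^+\cong H_\mu^+$, uniqueness of the block decomposition shows that $H_\lambda^-$ and $H_\mu^-$ are Morita equivalent. Their basic algebras are then isomorphic. These are the algebras $\Lambda_\tau$ of Proposition 6.1, so Proposition 6.2 gives (3).

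Assume (3). Choose the square roots so that $s_\mu=s_\lambda^{\pm1}$. Then $\tau_\mu=\pm\tau_\lambda$. The substitution $g_2\mapsto-g_2$ gives $\Lambda_\tau\cong\Lambda_{-\tau}$. Hence $H_\lambda^-\cong H_\mu^-$, and (1) follows. ∎

## 7. Proof of Corollary D

**(1)** It suffices to show that a finite-dimensional algebra is derived equivalent to only countably many others, up to isomorphism. This is a known consequence of the rigidity of tilting complexes (compare [HS]); we recall the argument.

By Rickard's theorem [R], each derived equivalent algebra is the endomorphism algebra of a bounded complex $T$ of finitely generated projectives with $\operatorname{Hom}(T,T[1])=0$. There are countably many choices for the underlying graded module. Fix one. Its automorphism group acts on the variety of differentials. The vanishing condition says that the orbit of $T$ has the full tangent space, so this orbit is open. There are only finitely many such orbits [EG, Prop. 7.1].

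**(2) and (3)** Let $N_\lambda$ be any Hopf algebra, with augmentation ideal $I$. In characteristic zero, $N_\lambda^*$ has no nonzero primitive elements, so $I^2=I$. Thus $H_\lambda$ is the quotient of $H_\lambda\otimes N_\lambda$ by an idempotent ideal. Consequently $\operatorname{Rep}H_\lambda$ is a Serre subcategory of $\operatorname{Rep}(H_\lambda\otimes N_\lambda)$.

A finite abelian category has finitely many Serre subcategories. By Theorem C, the map sending $\lambda$ to the Morita class of $H_\lambda\otimes N_\lambda$ is therefore finite-to-one. For (2), take $N_\lambda=\mathbb C\mathbb Z_m$. For (3), take $N_\lambda=H_\lambda^*$.

**(4)** An algebra defined over $\overline{\mathbb Q}$ is isomorphic to all its conjugates under $\operatorname{Aut}(\mathbb C/\overline{\mathbb Q})$. The conjugates of $H_\lambda$ include $H_\mu$ for every transcendental $\mu$. By Theorem C, these are not all isomorphic. ∎
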